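\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\tu}{\bigtriangleup}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}
\title[Lattices, Kazhdan factors, and integer measure]{Irreducible lattices, Kazhdan factors, and sets of integer measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Cornulier's theorem that an irreducible lattice in a semisimple group with a Kazhdan factor has Property FM and, in the absence of non-Archimedean factors of rank~1, Properties dFH and FW. It rests on one observation: in the space induced from a discrete set, a subset of finite measure that is invariant under a factor has integer measure.
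\end{abstract}

\maketitle

\section{Introduction}

\subsection{Basic definitions}

Throughout, locally compact groups are second countable and Hilbert spaces are real. A set $X$ with an action of a locally compact group $G$ is a {\em continuous discrete $G$-set} if all stabilizers are open. A subset $M$ of $X$ is {\em commensurated} if $M\tu gM$ is finite for each $g\in G$, and {\em transfixed} if it differs from a $G$-invariant subset by a finite set.

\begin{defn}[\cite{Cor15}]
The group $G$ is said to have
\begin{itemize}
\item {\em Property FM} if every continuous discrete $G$-set carrying an invariant mean has a finite orbit;
\item {\em Property FW} if all commensurated subsets of continuous discrete $G$-sets are transfixed;
\item {\em Property dFH} if, for each continuous discrete $G$-set $X$, all continuous affine actions of $G$ with linear part $\ell^2(X)$ have a fixed point; that is, $H^1(G,\ell^2(X))=0$.
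\end{itemize}
\end{defn}

The first of these goes back to Glasner and Monod \cite{GM}. For a discrete group, dFH implies FW. Indeed, if $M\subset X$ is commensurated, then the group preserves the affine space $\mathbf{1}_M+\ell^2(X)$; if it fixes a function $u$ in this space, then $\{u>1/2\}$ is invariant and differs from $M$ by a finite set.

\begin{defn}
Let $G_1,\dots,G_n$ be pairwise commuting closed normal subgroups of $G$, such that the product map $\prod G_i\to G$ is proper and onto, with finite kernel. We call $G=G_1\dots G_n$ {\em semisimple of algebraic type} if each $G_i$ is the group of rational points of an isotropic almost simple algebraic group over some local field. A lattice $\Gamma\subset G$ is {\em irreducible} if every $\Gamma G_i$ is dense. We use the same word for a lattice in a connected semisimple Lie group whose product with each simple factor is dense.
\end{defn}

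\subsection{Irreducible lattices}

The purpose of this note is to give a simpler proof of the following two results of Cornulier \cite[Theorems 1.12, 1.13 and 6.14]{Cor15}.

\begin{thm}[see \S\ref{semis}]\label{alg}
Let $\Gamma$ be an irreducible lattice in a semisimple group of algebraic type $G=G_1\dots G_n$, $n\ge 2$, one of whose factors $G_i$ has Kazhdan's Property T. Then
\begin{itemize}
\item $\Gamma$ has Property FM;
\item $\Gamma$ has Properties dFH and FW, provided that no $G_j$ is non-Archimedean of rank~$1$.
\end{itemize}
\end{thm}

\begin{thm}[see \S\ref{semis}]\label{lie}
Let $S$ be a connected semisimple Lie group, with arbitrary center, having a simple factor with Property T. Then the irreducible lattices of $S$ have Properties FM, dFH and FW.
\end{thm}

Both are quick consequences of a statement in which semisimplicity plays no role (compare \cite[Theorem 6.12]{Cor15}).

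\begin{thm}[see \S\ref{pfm} and \S\ref{pdfh}]\label{gen}
Let $G$ be a locally compact group, $N$ a closed normal subgroup with Property T, and $\Gamma$ a lattice such that $\Gamma N$ is dense. If $G/N$ has Property FM (resp.\ dFH), then so does $\Gamma$.
\end{thm}

\subsection{The method, and earlier work}

The proof in \cite{Cor15} studies $\Gamma$ with the topology coming from $Q=G/N$. It imports from \cite{Cor06} the theory of $Q$-points and of Kazhdan homomorphisms, which extends work of Margulis \cite[Theorem III.6.3]{Mar} and of Bekka and Louvet \cite{BL}, together with existence theorems for $Q$-points in CAT(0) spaces and in affine Hilbert spaces. It then determines the $Q$-points of several spaces attached to a $\Gamma$-set. Property FM was obtained independently by Bekka and Olivier \cite{BO} for irreducible lattices in the product of a Kazhdan group and a connected minimally almost periodic group.

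We use none of this theory, and work instead on the measured $G$-space $Y=(G\times X)/\Gamma$ induced from a $\Gamma$-set $X$. Since $N$ is ergodic on $G/\Gamma$, an $N$-invariant subset of $Y$ has the same number of points in almost every fiber over $G/\Gamma$. So {\em its measure, if finite, is an integer}. Such subsets are therefore built from atoms, and
\[L^2(Y)^N\simeq\ell^2(D),\]
where the set $D$ of atoms is a continuous discrete $G/N$-set. Property T moves almost invariant vectors and cocycles into $L^2(Y)^N$, and there the hypothesis on $G/N$ applies as it stands.

The individual ingredients have precedents. Applying Property T of a factor to an induced representation is the idea of Margulis just quoted. Counting points in fibers by ergodicity is a familiar device; it appears for instance in the local rigidity of cocycles due to Hjorth and Popa, see \cite[Proposition 5.14]{Fur}. The use of Gaussian kernels in Lemma \ref{sect} comes from Delorme's proof that Property T implies Property FH \cite[\S 2.12]{BHV}, and that lemma is a variant of a theorem of Anantharaman-Delaroche on groupoids \cite[Theorem 4.12]{AD}. Our contribution is the description of $L^2(Y)^N$ by atoms, and the observation that nothing more is needed.

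\subsection{A further result}

Cornulier conjectures that Properties FM and FW persist for irreducible lattices in Lie groups with at least two simple factors, none of them compact, when no factor has Property T; see \cite{CM,Zha} for recent partial results. We do not settle this. However, the same atoms also recover his comparison between the two conjectures \cite[Theorem 1.11]{Cor15}.

\begin{thm}[see \S\ref{last}]\label{comp}
Let $S$ be a connected semisimple Lie group with at least two simple factors, none of them compact, and let $\Gamma$ be an irreducible lattice. In a $\Gamma$-set without invariant mean, all commensurated subsets are transfixed. Consequently, if $\Gamma$ has Property FM, then it has Property FW.
\end{thm}

This complement relies on two substantial known theorems about lattices, recalled in \S\ref{last}. They are not used for Theorems \ref{alg}, \ref{lie} and \ref{gen}.

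\setcounter{tocdepth}{1}
\tableofcontents

\section{Preliminaries}

\subsection{Standard facts}

Theorem \ref{gen} uses the four textbook facts below. The last one is needed only for Property dFH, as is the third.

\begin{fact}[{\cite{Eym}}]\label{mean}
Let $X$ be a continuous discrete $G$-set. If $\ell^2(X)$ has almost invariant vectors, then $X$ has an invariant mean. The converse holds when $G$ is discrete (we need no other case).
\end{fact}

\begin{fact}[{\cite[\S 1.1]{BHV}}]\label{kaz}
If $N$ has Property T, there are a compact subset $K\subset N$ and a constant $C$ such that $\dist(\xi,\HH^N)\le C\sup_{n\in K}\|n\xi-\xi\|$ for every continuous orthogonal representation $\HH$ of $N$ and every $\xi\in\HH$.
\end{fact}

\begin{fact}[{\cite[\S 2.2]{BHV}}]\label{cent}
A group of affine isometries of a Hilbert space with a bounded orbit has a fixed point.
\end{fact}

\begin{fact}[{\cite[\S 2.11]{BHV}}]\label{gauss}
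Let a group act by affine isometries on a separable Hilbert space $E$, and let $k>0$. There exist a separable orthogonal representation $\HH_k$ of this group and an equivariant map $\Phi_k:E\to\HH_k$ with
\[\langle\Phi_k(v),\Phi_k(w)\rangle=e^{-\|v-w\|^2/k}\qquad(v,w\in E).\]
\end{fact}

\subsection{Sections}

From now on $\Gamma$ is a lattice in a locally compact group $G$, and $N$ is a closed normal subgroup such that $\Gamma N$ is dense. We fix a Borel set $F$ with $G=\bigsqcup_{\gamma\in\Gamma}F\gamma$ and normalize the Haar measure $|\cdot|$ by $|F|=1$.

Let $\Gamma$ act isometrically on a separable metric space $Z$. A {\em section} of $Z$ is a measurable map $f:G\to Z$, considered up to null sets, such that $f(x\gamma)=\gamma^{-1}f(x)$ for $\gamma\in\Gamma$. Each measurable map $F\to Z$ extends to a unique section. The group $G$ acts on sections by $(gf)(x)=f(g^{-1}x)$. A $G$-invariant section is almost everywhere constant, and its value is then fixed by $\Gamma$. If $\HH$ is an orthogonal representation of $\Gamma$, its sections with $\int_F\|f\|^2<\infty$ form the induced representation $\Ind\HH$, which is a continuous representation of $G$.

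\begin{lem}\label{erg}
Every $N$-invariant measurable function on $G/\Gamma$ is almost everywhere constant. In particular, so is $x\mapsto d(f(x),f'(x))$ for any two $N$-invariant sections $f,f'$ of $Z$.
\end{lem}
\begin{proof}
We may assume that the function, say $\varphi$, is bounded. As $N$ is normal, all translates $g\varphi$ are $N$-invariant. So for $\psi\in C_c(G)$ the continuous function $\int\psi(g)\,g\varphi\,dg$ is $N$-invariant, and it is constant because $N$ has a dense orbit in $G/\Gamma$. Now let $\psi$ run through an approximate identity.
\end{proof}

\begin{lem}\label{alm}
Assume that $N$ has Property T. Let $\xi_k$ be unit vectors in separable orthogonal representations $\HH_k$ of $\Gamma$, with $\|\gamma\xi_k-\xi_k\|\to 0$ for each $\gamma\in\Gamma$. Let $\tilde\xi_k\in\Ind\HH_k$ be the section equal to $\xi_k$ on $F$. Then $\|g\tilde\xi_k-\tilde\xi_k\|\to 0$ uniformly on compact subsets of $G$, and there are $N$-invariant vectors $\eta_k\in\Ind\HH_k$ with $\|\eta_k-\tilde\xi_k\|\to 0$.
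\end{lem}
\begin{proof}
Let $K\subset G$ be compact and $\eps>0$. Choose a compact set $L\subset F$ with $|F\smallsetminus L|<\eps$, and then a finite set $\Sigma\subset\Gamma$ with $|K^{-1}L\smallsetminus F\Sigma|<\eps$. Given $g\in K$, we have $g^{-1}x\in F\Sigma$ for all $x\in F$ outside a set of measure $2\eps$. Hence
\[\|g\tilde\xi_k-\tilde\xi_k\|^2\le 8\eps+\max_{\gamma\in\Sigma}\|\gamma\xi_k-\xi_k\|^2.\]
This is the first assertion, and the second follows by Fact \ref{kaz}.
\end{proof}

\section{Atoms in the space induced from a $\Gamma$-set}

Let $X$ be a countable $\Gamma$-set, and let $Y$ be the quotient of $G\times X$ by the identifications $(x,p)\sim(x\gamma,\gamma^{-1}p)$. The group $G$ acts on $Y$ by left multiplication on the first coordinate. A measurable subset $W\subset Y$ has {\em fibers} $W_x=\{p\in X:(x,p)\in W\}$, which satisfy $W_{x\gamma}=\gamma^{-1}W_x$. The formula
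\[\mu(W)=\int_{G/\Gamma}\#W_x\;dx\]
defines a $\sigma$-finite $G$-invariant measure on $Y$, and $L^2(Y)=\Ind\ell^2(X)$. The next proposition does not require Property T.

\begin{prop}\label{atoms}
There is a continuous discrete $G/N$-set $D$ such that
\begin{enumerate}
\item the representations $L^2(Y)^N$ and $\ell^2(D)$ of $G$ are isomorphic;
\item if $G$ has a finite orbit in $D$, then $\Gamma$ has a finite orbit in $X$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\mathcal{A}$ be the collection of $N$-invariant subsets of $Y$ of finite measure, modulo null sets. For $W\in\mathcal{A}$, the function $x\mapsto\#W_x$ is constant by Lemma \ref{erg}, so $\mu(W)$ is an integer. Since $\mathcal{A}$ is stable under intersections and differences, each of its elements is thus a finite disjoint union of {\em atoms}, that is, of minimal non-null elements of $\mathcal{A}$. Let $D$ be the set of atoms. They are pairwise disjoint, so $D$ is countable. As $N$ is normal, $G/N$ permutes $D$.

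If $\xi\in L^2(Y)^N$ and $t>0$, then $\{\xi>t\}$ and $\{\xi<-t\}$ belong to $\mathcal{A}$. So $\xi$ is constant on each atom and vanishes outside their union. Hence the vectors $\mu(W)^{-1/2}\mathbf{1}_W$, for $W\in D$, form an orthonormal basis of $L^2(Y)^N$ permuted by $G$. These vectors are at mutual distance $\sqrt2$ and the representation is continuous, so their stabilizers are open. This proves (1).

The union $W$ of the atoms in a finite orbit is $G$-invariant, with $0<\mu(W)<\infty$. Then $x\mapsto W_x$ is a $G$-invariant section of the discrete space of nonempty finite subsets of $X$. Its value is a $\Gamma$-invariant subset, which proves (2).
\end{proof}

\section{Applications to Properties FM and dFH}

In \S\ref{pfm} and \S\ref{pdfh} we assume that $N$ has Property T.

\subsection{Property FM}\label{pfm}

\begin{proof}[Proof of Theorem \ref{gen} for Property FM]
Let $X$ be a $\Gamma$-set with an invariant mean. Fact \ref{mean} gives a sequence of almost invariant unit vectors $\xi_k\in\ell^2(X)$. Replacing $X$ by the union of the orbits meeting their supports, we may assume that $X$ is countable. The vectors $\eta_k$ of Lemma \ref{alm} lie in $L^2(Y)^N\simeq\ell^2(D)$, their norms tend to $1$, and they are almost invariant under $G$. So $D$ has an invariant mean. It has a finite orbit by Property FM of $G/N$, and then so has $X$ by Proposition \ref{atoms}.
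\end{proof}

\subsection{Property dFH}\label{pdfh}

Let $\Gamma$ act affinely on a space $E$, with linear part $\ell^2(X)$. We look for a fixed point. The orbit of the origin is supported on countably many $\Gamma$-orbits of $X$, so we may assume that $X$ is countable. Note that the difference of two sections of $E$ is a section of $\ell^2(X)$.

\begin{lem}\label{sect}
The space $E$ has an $N$-invariant section.
\end{lem}
\begin{proof}
In the notation of Fact \ref{gauss}, the unit vectors $\xi_k=\Phi_k(0)$ satisfy the hypothesis of Lemma \ref{alm}. Fix $k$ with $\|\eta_k-\tilde\xi_k\|<1/2$, and write $\Phi=\Phi_k$ and $\eta=\eta_k$. The function $x\mapsto\dist(\eta(x),\Phi(E))$ is an $N$-invariant function on $G/\Gamma$, so it is constant. The constant is less than $1/2$, because $\tilde\xi_k$ takes its values in $\Phi(E)$.

Fix a dense sequence in $E$. For $x\in F$, let $s(x)$ be its first term such that
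\begin{equation}\label{near}
\|\eta(x)-\Phi(s(x))\|<1/2,
\end{equation}
and extend $s$ to a section. Then \eqref{near} holds almost everywhere on $G$. For $n\in N$ it also holds with $ns$ in place of $s$, since $n\eta=\eta$. So $\Phi((ns)(x))$ and $\Phi(s(x))$ are unit vectors at distance less than $1$. Their scalar product exceeds $1/2$, which means that
\[\|(ns)(x)-s(x)\|^2<k\log 2\qquad\text{for almost every }x.\]
Therefore $N$ preserves the affine Hilbert space $s+L^2(Y)$ and has a bounded orbit in it. By Fact \ref{cent} it has a fixed point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen} for Property dFH]
Let $f$ be an $N$-invariant section of $E$, and put $c(g)=gf-f$ for $g\in G$. As $gf$ is also $N$-invariant, $\|c(g)(x)\|$ is essentially independent of $x$ by Lemma \ref{erg}. Thus $c(g)$ is square-integrable, and $c$ is a cocycle of $G/N$ with values in $L^2(Y)^N\simeq\ell^2(D)$.

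This cocycle is continuous. Indeed, by Lusin's theorem $f$ is uniformly continuous on some compact set $L$ of positive measure. Given $\eps>0$, for $g$ near $1$ the set $L\cap gL$ has positive measure and $\|c(g)(x)\|<\eps$ on it; the norm being constant, $\|c(g)\|<\eps$. So $c$ is continuous at $1$, and hence everywhere.

Property dFH of $G/N$ now gives $\zeta\in L^2(Y)^N$ with $c(g)=\zeta-g\zeta$ for all $g$. The section $f+\zeta$ of $E$ is $G$-invariant, so its value is a fixed point of $\Gamma$.
\end{proof}

\subsection{Semisimple groups}\label{semis}

It remains to check the hypothesis on $G/N$. As in \cite{Cor15}, this comes from classical properties of simple groups.

\begin{fact}\label{simple}
Let $H$ be the group of rational points of an isotropic almost simple algebraic group over a local field.
\begin{enumerate}
\item\label{open} The group $H$ is non-amenable, and each of its open subgroups is compact or of finite index (Howe and Moore \cite{HM}; Tits, see \cite{Pra}).
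\item\label{rank} If the rank is at least $2$, then $H$ has Property T \cite[\S 1.6]{BHV}.
\item\label{arch} If the field is Archimedean, then $H$ is a semisimple Lie group with finitely many components.
\end{enumerate}
\end{fact}

\begin{lem}\label{ssfm}
A semisimple group of algebraic type $G=G_1\dots G_n$ has Property FM.
\end{lem}
\begin{proof}
Suppose that a continuous discrete $G$-set $D$ has an invariant mean $m$ and no finite orbit. Let $D_i$ be the set of points whose stabilizer in $G_i$ is compact; it is $G$-invariant. A point lying in no $D_i$ would have a finite orbit by Fact \ref{simple}(\ref{open}), so $m(D_i)>0$ for some $i$. Choose a base point in each $G_i$-orbit of $D_i$. For $\varphi\in L^\infty(G_i)$ and $d\in D_i$, let $\bar\varphi(d)$ be the average of $\varphi$ over the compact open set of those $g\in G_i$ that send the base point of $G_id$ to $d$. Then $\varphi\mapsto m(D_i)^{-1}\int_{D_i}\bar\varphi\,dm$ is a left-invariant mean on $G_i$, which is impossible.
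\end{proof}

\begin{lem}\label{conn}
A semisimple Lie group $Q$ with finitely many components has Properties FM and dFH.
\end{lem}
\begin{proof}
The identity component $Q^\circ$ acts trivially on any continuous discrete $Q$-set $D$, whence Property FM. A cocycle $Q\to\ell^2(D)$ restricts to a homomorphism on $Q^\circ$, which is zero because $Q^\circ$ is perfect. So the corresponding affine action has a finite orbit, and fixes its barycenter.
\end{proof}

\begin{proof}[Proof of Theorem \ref{alg}]
Let $N$ be the product of those $G_i$ that have Property T. It is closed and normal, it has Property T, and $\Gamma N$ is dense. By Lemma \ref{ssfm}, $G$ has Property FM, and hence so has its quotient $G/N$. If no $G_j$ is non-Archimedean of rank $1$, then Fact \ref{simple}(\ref{rank}) shows that the factors without Property T are Archimedean. In this case $G/N$ is a semisimple Lie group with finitely many components, and has Property dFH by Lemma \ref{conn}. Theorem \ref{gen} transfers these properties to $\Gamma$, and dFH implies FW.
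\end{proof}

\begin{proof}[Proof of Theorem \ref{lie}]
Let $N$ be the closure of the given simple factor. It inherits Property T, and $S/N$ is a connected semisimple Lie group. Apply Lemma \ref{conn} and Theorem \ref{gen}.
\end{proof}

\section{Lattices without a Kazhdan factor}\label{last}

Let $S$ and $\Gamma$ be as in Theorem \ref{comp}. The proof in \cite{Cor15} combines $Q$-points with Shalom's superrigidity theorem for reduced cohomology. We use Proposition \ref{atoms} and an averaging argument in the spirit of \cite{Sha}. We also need the following two known results; the first is an input of \cite{Cor15} as well.

\begin{fact}\label{deep}
Assume that $S$ has finite center.
\begin{enumerate}
\item\label{sq} (Shalom \cite[\S\S 2--3]{Sha}, using \cite{LMR}.) The lattice $\Gamma$ is square-integrable. Thus, for each affine isometric action of $\Gamma$ on a separable Hilbert space $E$ with linear part $\HH$, there is a section $s$ of $E$ such that $S$ preserves $s+\Ind\HH$ and acts continuously on it.
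\item\label{gap} (\cite{BC} and \cite[Proposition III.1.11]{Mar}.) If a representation $\HH$ of $\Gamma$ has no almost invariant vectors, then neither has $\Ind\HH$.
\end{enumerate}
\end{fact}

\begin{prop}\label{gapfix}
If $X$ is a $\Gamma$-set and $\ell^2(X)$ has no almost invariant vectors, then $H^1(\Gamma,\ell^2(X))=0$.
\end{prop}
\begin{proof}
Let $\Gamma$ act affinely on $E$ with linear part $\ell^2(X)$; as before we may take $X$ countable.

First assume that $S$ has finite center, and write $S=N_1N_2$ with $N_1,N_2$ nontrivial commuting connected closed normal subgroups. Since $S$ is connected and $X$ has no finite orbit, the set $D$ of Proposition \ref{atoms} is empty for $N=N_1$ and for $N=N_2$. So $L^2(Y)^{N_i}=0$.

Let $m_i$ be a symmetric probability measure on $N_i$ with a continuous compactly supported density that is positive at $1$. Define commuting affine maps $P_i$ of the space $s+L^2(Y)$ of Fact \ref{deep}(\ref{sq}) by $P_iv=\int gv\,dm_i(g)$. The measure $m_1*m_2$ on $S$ is absolutely continuous, and its support is a neighborhood of $1$. By Fact \ref{deep}(\ref{gap}) and \cite[\S G.4]{BHV}, the linear part of $P_1P_2$ thus has norm less than $1$. Hence $P_1P_2$ has a unique fixed point $v$, and uniqueness forces $P_1v=P_2v=v$. Every $g\in N_1$ commutes with $P_2$, so $gv-v$ is fixed by the linear part of $P_2$. By strict convexity it is $N_2$-invariant, and therefore zero. By symmetry $N_2$ fixes $v$ too. So $v$ is an $S$-invariant section, and $\Gamma$ has a fixed point in $E$.

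In general, the intersection $Z$ of $\Gamma$ with the center of $S$ has finite index in that center \cite[Chapter V]{Rag}. As $\ell^2(X)$ has no almost invariant vectors, averaging with respect to a suitable finitely supported probability measure on $\Gamma$ is a strict contraction of $E$. It commutes with $Z$, so its unique fixed point is fixed by $Z$. Thus $E^Z$ is a nonempty affine space, whose linear part is $\ell^2(X)^Z\simeq\ell^2(X')$, where $X'$ is the set of finite $Z$-orbits. The previous case, applied to the lattice $\Gamma/Z$ of $S/Z$, gives a fixed point in $E^Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
If $X$ has no invariant mean and $M\subset X$ is commensurated, then Fact \ref{mean} and Proposition \ref{gapfix} give an invariant function $u\in\mathbf{1}_M+\ell^2(X)$. The set $\{u>1/2\}$ shows that $M$ is transfixed.

Now suppose that $\Gamma$ has Property FM, and let $M$ be commensurated in any $\Gamma$-set. The union of the infinite orbits carries no invariant mean, so its intersection with $M$ is transfixed. Since $\Gamma$ is finitely generated, $M$ meets all but finitely many orbits in an invariant subset. So the intersection of $M$ with the union of the finite orbits is transfixed as well.
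\end{proof}

\begin{thebibliography}{Cor15}

\bibitem[AD]{AD} C. Anantharaman-Delaroche. Cohomology of property T groupoids and applications. Ergodic Theory Dynam. Systems 25 (2005), 977--1013. Numbering as in arXiv:math/0308158.

\bibitem[BC]{BC} B. Bekka, Y. Cornulier. A spectral gap property for subgroups of finite covolume in Lie groups. Colloq. Math. 118 (2010), 175--182.

\bibitem[BHV]{BHV} B. Bekka, P. de la Harpe, A. Valette. Kazhdan's Property (T). New Math. Monographs 11, Cambridge Univ. Press, 2008.

\bibitem[BL]{BL} B. Bekka, N. Louvet. On a variant of Kazhdan's Property (T) for subgroups of semisimple groups. Ann. Inst. Fourier 47 (1997), 1065--1078.

\bibitem[BO]{BO} B. Bekka, B. Olivier. On groups with Property $(T_{\ell_p})$. J. Funct. Anal. 267 (2014), 643--659.

\bibitem[CM]{CM} I. Chatterji, L. Messaci. Median spaces with the strict separation property and superrigidity of actions (2026). arXiv:2610.27866.

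\bibitem[Cor06]{Cor06} Y. Cornulier. Relative Kazhdan Property. Ann. Sci. \'Ecole Norm. Sup. 39 (2006), 301--333.

\bibitem[Cor15]{Cor15} Y. Cornulier. Irreducible lattices, invariant means, and commensurating actions. Math. Z. 279 (2015), 1--26. Numbering as in arXiv:1308.1318, version of April 2020.

\bibitem[Eym]{Eym} P. Eymard. Moyennes invariantes et repr\'esentations unitaires. Lecture Notes in Math. 300, Springer, 1972.

\bibitem[Fur]{Fur} A. Furman. A survey of measured group theory. In: Geometry, rigidity, and group actions, Univ. Chicago Press, 2011, 296--374. Numbering as in arXiv:0901.0678.

\bibitem[GM]{GM} Y. Glasner, N. Monod. Amenable actions, free products and a fixed point property. Bull. London Math. Soc. 39 (2007), 138--150.

\bibitem[HM]{HM} R. Howe, C. Moore. Asymptotic properties of unitary representations. J. Funct. Anal. 32 (1979), 72--96.

\bibitem[LMR]{LMR} A. Lubotzky, S. Mozes, M. S. Raghunathan. The word and Riemannian metrics on lattices of semisimple groups. Publ. Math. IH\'ES 91 (2000), 5--53.

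\bibitem[Mar]{Mar} G. Margulis. Discrete subgroups of semisimple Lie groups. Springer, 1991.

\bibitem[Pra]{Pra} G. Prasad. Elementary proof of a theorem of Bruhat-Tits-Rousseau and of a theorem of Tits. Bull. Soc. Math. France 110 (1982), 197--202.

\bibitem[Rag]{Rag} M. S. Raghunathan. Discrete subgroups of Lie groups. Springer, 1972.

\bibitem[Sha]{Sha} Y. Shalom. Rigidity of commensurators and irreducible lattices. Invent. Math. 141 (2000), 1--54.

\bibitem[Zha]{Zha} S. Zhao. On cube and Cremona rigidity for higher-rank lattices (2026). arXiv:2607.07940.

\end{thebibliography}
\end{document}
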